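\documentclass[12pt,a4paper]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem1*}{Theorem 1}
\newtheorem*{theorem2*}{Theorem 2}
\newtheorem*{conjecture1*}{Conjecture 1}
\newtheorem*{conjecture2*}{Conjecture 2}

\begin{document}

\title{\large{\textbf{CLOSED WALKS AND SHORT HEADERS\\ IN FAILOVER ROUTING}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every $k$-edge-connected graph a packet can be
guided to a prescribed vertex by deterministic local rules,
despite any $k-1$ failed edges, provided that it carries a
rewritable header with three possible values. Thus two bits are
enough, whereas the best previous construction for arbitrary $k$
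needs three. We also show that a single bit suffices for
$\lfloor k/2\rfloor+\lfloor k/4\rfloor-1$ failed edges. Both
results rest on packings of spanning closed walks. The ideal
resilience conjecture, according to which $k-1$ failures can be
handled with no header at all, is not settled here.
\end{abstract}

\section{Introduction}

A $k$-edge-connected graph stays connected when $k-1$ of its
edges fail. It is much less clear whether a surviving route can
be found by a traveller who has almost no memory and learns of
a failure only on reaching it. This question is basic to the
theory of failover routing. Each vertex forwards a packet
according to a table prepared in advance, and it knows only the
edge by which the packet arrived and which of its own edges have
failed. Such tables cannot always deliver a packet whose
destination is still reachable \cite{Feigenbaum}; the graphs in
which they can were recently determined by Bentert and Schmid
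\cite{BS}. For graphs of given edge-connectivity, Chiesa et al.\
\cite{Chiesa} proposed the following statement, known as the
ideal resilience conjecture (see also \cite{BCHSS}). The terms
used in it are defined in Section~\ref{sec:prelim}.

\begin{conjecture1*}
Every $k$-edge-connected graph has, for each destination, a
$(k-1)$-resilient forwarding pattern without a header.
\end{conjecture1*}

The number $k-1$ is obviously the largest possible. In
\cite{Chiesa} the conjecture is verified for $k\le 5$ and for
several special families of graphs, and about $k/2$ failures
are handled in general. The same paper approaches the conjecture
from another side, by allowing the vertices to rewrite a short
header of the packet. It shows that $k-1$ failures can be
handled with a header of $\lceil\log_2 k\rceil$ bits and, more
surprisingly, with a header of three bits regardless of $k$. As
far as we know, the latter bound has not been improved. Recent
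work on the size of headers concerns directed networks
\cite{AF,KKI}.

We do not resolve Conjecture~1. Our aim is to narrow the gap
between three bits and none. We first show that one bit takes us
half of the way from $k/2$ to~$k$.

\begin{theorem1*}
Every $k$-edge-connected graph with $k\ge 2$ has, for each
destination, a
$(\lfloor k/2\rfloor+\lfloor k/4\rfloor-1)$-resilient forwarding
pattern with two header symbols.
\end{theorem1*}

Our main result is that one more symbol gives the full
resilience. In particular, two bits always suffice.

\begin{theorem2*}
Every $k$-edge-connected graph has, for each destination, a
$(k-1)$-resilient forwarding pattern with three header symbols.
\end{theorem2*}

These two theorems single out the following weakening of
Conjecture~1 as the natural next step.

\begin{conjecture2*}
Every $k$-edge-connected graph has, for each destination, a
$(k-1)$-resilient forwarding pattern with two header symbols.
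\end{conjecture2*}

Our construction develops the three-bit scheme of \cite{Chiesa}.
In that scheme the packet tries $k$ directed spanning trees in
turn. When it meets a failed edge, it makes an excursion along a
depth-first traversal of the other tree containing that edge,
and it retraces its steps if the excursion is blocked. We also
use two further ideas of \cite{Chiesa,ChiesaTR}, employed there
for $k=4$ and $k=5$: the division of the trees into two families
of edge-disjoint trees, and the treatment of the additional tree
when $k$ is odd. The new point is a counting argument which
shows that excursions are needed in only one of the two families,
and that the traversals may be replaced with other spanning
closed walks. The number of header symbols is then governed by
the number of times a walk may repeat an edge. Closed trails
lead to Theorem~1 and walks around trees lead to Theorem~2.

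The paper has the following structure. Section~\ref{sec:prelim}
describes the model and lists the classical theorems we rely on.
In Section~\ref{sec:frames} we turn a system of trees and closed
walks into a forwarding pattern, and in Section~\ref{sec:trails}
we deduce Theorem~1. Theorem~2 is proved for even $k$ in
Section~\ref{sec:even} and for odd $k$ in Section~\ref{sec:odd}.
We close with a few comments on the limits of the method.

\section{Preliminaries}\label{sec:prelim}

Our graphs are finite and may have parallel edges but no loops.
Each graph $G=(V,E)$ comes with a distinguished vertex $d$, the
\textit{destination}. For $Y\subseteq V$ we let $\delta(Y)$ be
the set of edges with exactly one end in $Y$. The graph is
\textit{$k$-edge-connected} if $|\delta(Y)|\ge k$ for each
non-empty $Y\subseteq V-\{d\}$.

Let $\Sigma$ be a finite set of \textit{header symbols}. A
\textit{forwarding pattern} assigns a function to each vertex
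$v\ne d$. The function has two arguments. The first is the set
of failed edges incident with $v$. The second is either the
information that the packet starts at $v$, or the edge by which
it has arrived together with the symbol it carries. The value is
an edge incident with $v$ that has not failed, together with a
new symbol; the packet leaves $v$ by that edge carrying that
symbol. The value is undefined if all edges at $v$ have failed.
Given a fixed set $F\subseteq E$ of failed edges and a starting
vertex, the pattern determines a walk. The pattern is
\textit{$r$-resilient} if this walk reaches $d$ for every
starting vertex and every $F$ with $|F|\le r$. A pattern
\textit{without a header} is one with $|\Sigma|=1$. The edges
outside $F$ will be called \textit{live}.

Each edge gives rise to two oppositely directed \textit{darts}.
A dart \textit{leaves} a set $Y$ if its tail is in $Y$ and its
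head is not. An \textit{orientation} of $G$ is a set $D$
containing exactly one dart of each edge, and $D^{-1}$ denotes
the set of the remaining darts. An \textit{in-tree} is the set
of darts obtained by directing a spanning tree of $G$
towards~$d$. A set of darts is \textit{$m$-rooted} if at least
$m$ of its members leave each non-empty subset of $V-\{d\}$.

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:edmonds}
Every $m$-rooted set of darts contains $m$ pairwise disjoint
in-trees.
\end{theorem}

\begin{theorem}[Nash-Williams \cite{NW61}, Tutte \cite{Tutte}]
\label{thm:trees}
Every $2m$-edge-connected graph contains $m$ pairwise
edge-disjoint spanning trees.
\end{theorem}

The next statement is a special case of the odd-vertex pairing
theorem.

\begin{theorem}[Nash-Williams \cite{NW60}]\label{thm:pairing}
The vertices of odd degree in a $2m$-edge-connected graph can be
matched by a set $M$ of new edges so that, for each non-empty
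proper subset $Y$ of $V$, at most $|\delta(Y)|-2m$ edges of $M$
have exactly one end in $Y$.
\end{theorem}

We need it in the following well-known form.

\begin{corollary}\label{cor:orientation}
Let $G$ be a $2m$-edge-connected graph with a given, possibly
empty, family of edge-disjoint directed closed trails. Then $G$
has an orientation $D$ such that both $D$ and $D^{-1}$ are
$m$-rooted and all darts of the trails lie in $D^{-1}$.
\end{corollary}

\begin{proof}
Take $M$ from Theorem~\ref{thm:pairing}. All degrees of $G+M$
are even, and they remain even after the removal of the trails.
Hence $G+M$ has an orientation which is opposite to the trails
and in which every vertex has equal in-degree and out-degree.
Let $D$ be its restriction to $G$. Consider a non-empty set
$Y\subseteq V-\{d\}$, and let $\mu$ be the number of edges of
$M$ with exactly one end in $Y$. The number of darts of $D$
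leaving $Y$ is at least $(|\delta(Y)|+\mu)/2-\mu\ge m$, and the
same holds for $D^{-1}$.
\end{proof}

Finally, to \textit{split off} a vertex $z$ of even degree means
to divide the edges at $z$ into pairs, to replace each pair
$\{xz,zy\}$ with a new edge $xy$, and to delete $z$ together
with any loops that have arisen.

\begin{theorem}[Mader \cite{Mader}; see also \cite{Frank}]
\label{thm:mader}
Each vertex of even degree in a $2$-edge-connected graph can be
split off so that the maximum number of edge-disjoint paths
between any two of the remaining vertices is preserved.
\end{theorem}

\section{Frames and forwarding patterns}\label{sec:frames}

Let $m\ge 1$, $s\ge 0$ and $c\ge 1$ be integers. An
\textit{$(m,s,c)$-frame} in $G$ consists of an orientation $D$,
in-trees $A_1,\ldots,A_m$ and $B_1,\ldots,B_s$, and closed walks
$W_1,\ldots,W_s$ starting and ending at $d$, with the following
properties.
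\begin{itemize}
\item[(F1)] The in-trees $A_1,\ldots,A_m$ are pairwise disjoint
    subsets of $D$, and $B_1,\ldots,B_s$ are subsets of
    $D^{-1}$.
\item[(F2)] The walks $W_1,\ldots,W_s$ are pairwise
    edge-disjoint, and each edge of $B_j$ occurs in $W_j$.
\item[(F3)] Each edge of $W_j$ occurs in it at most $c$ times,
    and at its last occurrence it is traversed in the direction
    of $D^{-1}$.
\end{itemize}
It follows that the $m+s$ in-trees are pairwise disjoint as sets
of darts. An edge may nevertheless belong to both some $A_i$ and
some $B_j$, which then use it in opposite directions. We arrange
the in-trees into the cyclic order
$(A_1,\ldots,A_m,B_1,\ldots,B_s)$ and write $X^+$ for the
successor of an in-tree $X$.

With a frame and a set $F$ of failed edges we associate a
\textit{routing process}. At each moment the packet occupies a
vertex $v$ and is in a certain state, and the process stops as
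soon as $v=d$. A state is either one of the in-trees or a triple
$(j,p,+)$ or $(j,p,-)$. In the latter case we write
$W_j=v_0e_1v_1\ldots e_\ell v_\ell$ and require that $v=v_p$.
Note that $0<p<\ell$ whenever $v\ne d$. The process obeys four
rules.
\begin{itemize}
\item[(R1)] If the state is an in-tree $X$ and the edge by which
    $X$ leaves $v$ is live, the packet traverses this edge and
    keeps its state.
\item[(R2)] Suppose that the state is an in-tree $X$ and the
    edge $e$ by which $X$ leaves $v$ has failed. If $X$ is one
    of $A_1,\ldots,A_m$ and $e$ occurs in some $W_j$, for the
    last time as $e_p$, the state changes to $(j,p,+)$.
    Otherwise it changes to $X^+$.
\item[(R3)] In the state $(j,p,+)$, if $e_{p+1}$ is live, the
    packet traverses it and enters the state $(j,p+1,+)$.
    Otherwise the state changes to $(j,p,-)$.
\item[(R4)] In the state $(j,p,-)$, if $e_p$ is live, the packet
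    traverses it and enters the state $(j,p-1,-)$. Otherwise the
    state changes to $A_i^+$ if $e_p$ is an edge of some $A_i$,
    and to $A_1$ if it is not.
\end{itemize}
Rule (R2) is legitimate: the vertex $v$ is the tail of $e$ in
$D$, so $v=v_p$ by (F3). The index $i$ in (R4) is unique by
(F1).

By a \textit{run} along an in-tree $X$ we mean the period from
entering the state $X$ until the packet reaches $d$ or (R2) is
applied. In the latter case the run \textit{stops} at the
corresponding failed edge. A single failure can stop runs along
two different in-trees, so the edges at which runs stop need not
be numerous. The following lemma finds $m+s$ distinct failures
all the same.

\begin{lemma}\label{lemma:count}
Suppose that the routing process, started at some vertex in a
state which is an in-tree, never reaches $d$. Then the following
statements hold.
\begin{itemize}
\item[{\rm (1)}] For each $i$ there is a run along $A_i$. Let
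    $a_i$ be the edge at which the first such run stops.
\item[{\rm (2)}] For each $j$ the walk $W_j$ contains a failed
    edge. Let $b_j$ be the failed edge that occurs last in
    $W_j$.
\item[{\rm (3)}] The edges $a_1,\ldots,a_m,b_1,\ldots,b_s$ are
    pairwise distinct.
\end{itemize}
\end{lemma}

\begin{proof}
An in-tree has no directed circuit, so every run is finite and,
under our assumption, stops at a failed edge. We first determine
what happens when a run is followed by an excursion along one of
the walks.

\medskip\noindent
Claim 1. \textit{If a run along $A_i$ stops at an edge $e$ of
$W_j$, then some failed edge occurs in $W_j$ after the last
occurrence of $e$, and the next run is along $A_i^+$.}

\medskip\noindent
Proof of Claim~1. Let $e_p$ be the last occurrence of $e$. The
packet enters the state $(j,p,+)$. If $e_{p+1},\ldots,e_\ell$
were all live, (R3) would bring it to $d$. Hence there is a
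least index $q>p$ such that $e_q$ has failed. The packet
advances to $v_{q-1}$ and enters the state $(j,q-1,-)$. Since
$e_{p+1},\ldots,e_{q-1}$ are live, (R4) brings it back to the
state $(j,p,-)$. There it finds the failed edge $e_p=e$ of
$A_i$, and its state changes to $A_i^+$. This proves Claim~1.

\medskip
By Claim~1 and (R2), every run along an in-tree $X$ is followed
by a run along $X^+$. Thus there is a run along each of the
in-trees, which gives~(1). A run along $B_j$ stops at a failed
edge of $B_j$, and this edge occurs in $W_j$ by (F2). This
gives~(2).

The edges $a_1,\ldots,a_m$ are distinct by (F1), and the edges
$b_1,\ldots,b_s$ are distinct by (F2). If $a_i=b_j$ for some $i$
and $j$, then a run along $A_i$ stops at an edge of $W_j$ whose
last occurrence is not followed by any failed edge. This
contradicts Claim~1, and (3) is proved.
\end{proof}

The process has many states, but almost all the information in a
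state can be recovered from the edge just traversed.

\begin{proposition}\label{prop:frame}
A graph with an $(m,s,c)$-frame has an $(m+s-1)$-resilient
forwarding pattern with $c+1$ header symbols. The pattern can be
chosen to move the packet exactly as the routing process does,
using the symbol $0$ only for the moves made by~{\rm (R1)}.
\end{proposition}

\begin{proof}
Set $\Sigma=\{0,1,\ldots,c\}$. A move made by (R1) is marked
with $0$. A move made by (R3) or (R4) uses a particular
occurrence of an edge $e$ in a walk $W_j$. If it is the $t$-th
occurrence of $e$, the move is marked with $t$. By (F3) we have
$t\le c$.

Let us check that the vertex receiving the packet can determine
its state. The vertex knows the edge of arrival and therefore
the dart that has been traversed. If the symbol is $0$, the
state is the unique in-tree containing this dart. If the symbol
is $t\ge 1$, the edge determines $j$ by (F2), and $t$ determines
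the index $p$ of the occurrence. The state is then $(j,p,+)$ if
the dart leads from $v_{p-1}$ to $v_p$, and $(j,p-1,-)$ if it
leads the other way. Combinations of a dart and a symbol that do
not arise in this manner may be treated arbitrarily.

The forwarding function of a vertex $v$ now works as follows. It
recovers the state, taking it to be $A_1$ when the packet starts
at $v$. It then applies the rules until one of them prescribes a
move, and returns this move with its symbol. The rules inspect
only edges incident with $v$. Should they change the state for
ever without moving the packet, the function returns an
arbitrary live edge, if there is one.

If $|F|\le m+s-1$, then by Lemma~\ref{lemma:count} the routing
process reaches $d$ after finitely many steps. In particular,
the exceptional situation just mentioned does not occur, and the
pattern delivers the packet.
\end{proof}

\section{Closed trails and one-bit headers}\label{sec:trails}

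A header with two symbols corresponds to $c=1$, that is, to
frames whose walks are closed trails.

\begin{theorem}\label{thm:trails}
Let $G$ be a $2m$-edge-connected graph, with $m\ge 1$, which has
$s$ pairwise edge-disjoint spanning closed trails. Then $G$ has
an $(m+s-1)$-resilient forwarding pattern with two header
symbols.
\end{theorem}

\begin{proof}
Let $W_1,\ldots,W_s$ be the trails, each of them traversed from
$d$ in a fixed direction. Corollary~\ref{cor:orientation} yields
an $m$-rooted orientation $D$ such that all darts of the trails
lie in $D^{-1}$. By Theorem~\ref{thm:edmonds}, $D$ contains
disjoint in-trees $A_1,\ldots,A_m$. The trail $W_j$ visits every
vertex and ends at $d$, so its darts contain an in-tree $B_j$.
We have obtained an $(m,s,1)$-frame, and
Proposition~\ref{prop:frame} applies.
\end{proof}

\begin{proof}[Proof of Theorem~1]
Set $m=\lfloor k/2\rfloor$ and $s=\lfloor k/4\rfloor$. By
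Theorem~\ref{thm:trees}, the graph has $2s$ edge-disjoint
spanning trees, which we group into $s$ pairs. As observed by
Jaeger \cite{Jaeger}, the union of each pair $\{T,T'\}$ contains
a spanning closed trail. Indeed, $T'$ has a subgraph whose
vertices of odd degree are precisely those of $T$, and adding it
to $T$ produces a connected spanning subgraph with all degrees
even. The result follows from Theorem~\ref{thm:trails}.
\end{proof}

\section{Proof of Theorem~2: The even case}\label{sec:even}

When a walk may use an edge twice, one tree is enough to support
it. Given an in-tree $B$, let a \textit{walk around $B$} be the
closed walk traced by a depth-first search of the underlying
tree from $d$. It traverses each edge of $B$ exactly twice, the
second time in the direction of $B$. Moreover, if $e'$ lies on
the path in $B$ from the head of $e$ to $d$, then the last
occurrence of $e'$ comes after the last occurrence of $e$.

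\begin{lemma}\label{lemma:around}
Let $m\ge 1$, let $D$ be an orientation of $G$, and let
$P\subseteq D$ and $Q\subseteq D^{-1}$ be $m$-rooted. Then $G$
has an $(m,m,2)$-frame in which $A_i\subseteq P$,
$B_j\subseteq Q$, and $W_j$ is a walk around $B_j$, for all $i$
and $j$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:edmonds}, there are disjoint in-trees
$A_1,\ldots,A_m$ in $P$ and disjoint in-trees $B_1,\ldots,B_m$
in $Q$. Since $Q$ contains at most one dart of each edge, the
latter in-trees are edge-disjoint. The walks around them
therefore satisfy (F2) and (F3).
\end{proof}

\begin{corollary}\label{cor:even}
Theorem~2 is true for even $k$.
\end{corollary}

\begin{proof}
Let $k=2m$ and take $D$ from Corollary~\ref{cor:orientation}.
Lemma~\ref{lemma:around} with $P=D$ and $Q=D^{-1}$ gives an
$(m,m,2)$-frame, and Proposition~\ref{prop:frame} gives a
$(2m-1)$-resilient pattern with three symbols.
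\end{proof}

\section{Proof of Theorem~2: The odd case}\label{sec:odd}

For $k=2m+1$ we need one more in-tree. The following lemma is a
reformulation of a packing lemma of Chiesa et al.\
\cite{ChiesaTR}. Like theirs, the proof we give uses splitting
off.

\begin{lemma}\label{lemma:odd}
Every $(2m+1)$-edge-connected graph $G$ with $m\ge 1$ has an
orientation $D$ and an in-tree $T$ such that both $D-T$ and
$D^{-1}-T$ are $m$-rooted.
\end{lemma}

\begin{proof}
Put $k=2m+1$. We use induction on $|V|+|E|$, the case $|V|=1$
being trivial. If $G-e$ is $k$-edge-connected for some edge $e$,
we apply the induction hypothesis to $G-e$ and orient $e$
arbitrarily. Hence we may assume that each edge lies in a cut of
size $k$. If all edges are incident with $d$, then every other
vertex is joined to $d$ by exactly $k$ edges. We direct $m+1$ of
them towards $d$ and the rest away from $d$, and we put one of
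the former darts into $T$. From now on we assume that some edge
is not incident with $d$.

\medskip\noindent
Claim 1. \textit{There is an edge $g=zu$ not incident with $d$
such that each cut of size $k$ containing $g$ is $\delta(\{z\})$
or $\delta(\{u\})$.}

\medskip\noindent
Proof of Claim~1. Call a set $X\subseteq V-\{d\}$ \textit{tight}
if $|X|\ge 2$ and $|\delta(X)|=k$. If no set is tight, any edge
not incident with $d$ will do. Otherwise let $X$ be a minimal
tight set. Some edge $g$ has both ends in $X$, for otherwise
$|\delta(X)|\ge 2k$. Suppose that $g\in\delta(Y)$ for a tight
set $Y$. Then $X\cap Y$ and $X-Y$ are non-empty, and so is $Y-X$
by the minimality of $X$. Furthermore, $d\notin X\cup Y$. The
standard inequalities
\begin{align*}
|\delta(X\cap Y)|+|\delta(X\cup Y)|&\le|\delta(X)|+|\delta(Y)|,\\
|\delta(X-Y)|+|\delta(Y-X)|&\le|\delta(X)|+|\delta(Y)|
\end{align*}
now force $|\delta(X\cap Y)|=|\delta(X-Y)|=k$. However, the sum
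of these two numbers has the same parity as $|\delta(X)|=k$,
which is odd. This contradiction proves Claim~1.

\medskip
Let $Z$ consist of those ends of $g$ that have degree $k$, and
let $V'=V-Z$. Since $g$ lies in a cut of size $k$, the set $Z$
is non-empty. The graph $G-g$ is $2m$-edge-connected, the
vertices of $Z$ have degree $2m$ in it, and by Claim~1 each of
its cuts separating two vertices of $V'$ has at least $k$ edges.
Using Theorem~\ref{thm:mader} once or twice, we split off the
vertices of $Z$ in $G-g$ and obtain a $k$-edge-connected graph
$G'$ with vertex set $V'$. The edges of $G-g$ are thereby
partitioned into trails of two kinds: one trail for each edge of
$G'$, with the same ends as that edge, and closed trails
corresponding to the deleted loops.

Let $D'$ and $T'$ be given by the induction hypothesis for $G'$.
Direct each trail of the first kind according to $D'$, and each
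closed trail in either direction. This defines an orientation
$D_0$ of $G-g$. We refer to $D_0$ and $D_0^{-1}$ as the two
\textit{classes} of darts; orienting $g$ will add one dart to
each class. Each vertex of $Z$ is left by exactly $m$ darts of
each class. If $|Z|=2$, then $Z$ is left by equally many darts
of the two classes, and since $|\delta(Z)|\ge 2m+1$, by at least
$m+1$ darts of each.

Replace each dart of $T'$ with the darts of the corresponding
trail, traversed in the same direction. In the resulting set of
darts, $d$ can be reached from each vertex of $V'$. Hence this
set contains a tree $T_0$ directed towards $d$ whose vertex set
$U$ includes $V'$. Suppose that $Y\subseteq V-\{d\}$ meets $V'$.
Each dart of $G'$ outside $T'$ that leaves $Y\cap V'$ gives a
directed trail which has no dart in $T_0$ and leaves $Y$.
Therefore
\begin{itemize}
\item[$(*)$] every set $Y\subseteq V-\{d\}$ that meets $V'$ is
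    left by at least $m$ darts of $D_0-T_0$ and at least $m$
    darts of $D_0^{-1}-T_0$.
\end{itemize}
It remains to orient $g$, to turn $T_0$ into an in-tree $T$ of
$G$, and to take care of the subsets of $Z$. We write
$\vec{zu}$ and $\vec{uz}$ for the darts of $g$ and distinguish
three cases.

\medskip\noindent
\textbf{Case 1.} $|Z|=1$, say $Z=\{z\}$. If $z\notin U$, set
$T=T_0\cup\{\vec{zu}\}$ and orient $g$ arbitrarily. If $z\in U$,
set $T=T_0$ and put $\vec{zu}$ into the class of the dart by
which $T$ leaves $z$. Either way, $z$ is left by $m$ darts of
each class outside $T$. All other sets are covered by $(*)$.

\medskip\noindent
\textbf{Case 2.} $Z=\{z,u\}$ and $U\cap Z\ne\emptyset$. We may
choose the notation so that $u\in U$ and the path in $T_0$ from
$u$ to $d$ avoids $z$. Form $T$ from $T_0$ by removing the dart
that leaves $z$, if there is one, and adding $\vec{zu}$. Then
$T$ is an in-tree. Put $\vec{uz}$ into the class of the dart by
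which $T$ leaves $u$. Each of $z$ and $u$ is now left by $m$
darts of each class outside $T$. Only one dart of $T$ leaves
$Z$, so $Z$ satisfies the requirement as well. The remaining
sets are again covered by $(*)$.

\medskip\noindent
\textbf{Case 3.} $Z=\{z,u\}$ and $U=V'$. In this case both
$P=D_0-T_0$ and $D_0^{-1}-T_0$ are $m$-rooted. Call a set $Y$
\textit{critical} if $Z\subseteq Y\subseteq V-\{d\}$ and exactly
$m$ darts of $P$ leave $Y$. The number of darts of $P$ leaving a
set is a submodular function, so the intersection of two
critical sets is critical. Thus either no set is critical or
there is a least critical set. As at least $m+1$ darts of $P$
leave $Z$, one of them, say $a$, leaves no critical set. By
symmetry we may assume that the tail of $a$ is $u$.

Set $T=T_0\cup\{a,\vec{zu}\}$ and $D=D_0\cup\{\vec{uz}\}$. The
head of $a$ lies in $V'$, so $T$ is an in-tree. The set
$D^{-1}-T=D_0^{-1}-T_0$ is $m$-rooted, while
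$D-T=(P-\{a\})\cup\{\vec{uz}\}$. For the latter set we need only
examine those $Y\subseteq V-\{d\}$ that are left by $a$. If
$z\notin Y$, the loss of $a$ is compensated by $\vec{uz}$. If
$z\in Y$, then $Y$ contains $Z$ and is not critical, so it is
left by at least $m+1$ darts of $P$. Hence $D-T$ is $m$-rooted,
and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~2]
For $k=1$ no edge fails and it is enough to follow an in-tree.
In view of Corollary~\ref{cor:even}, we may therefore assume
that $k=2m+1$ with $m\ge 1$. Take $D$ and $T$ from
Lemma~\ref{lemma:odd}, and apply Lemma~\ref{lemma:around} with
$P=D-T$ and $Q=D^{-1}-T$. We obtain an $(m,m,2)$-frame whose
in-trees have no dart in common with $T$.

We add an initial phase to the routing process. The packet first
follows $T$. Suppose that it meets a failed edge $e$, which $T$
directs from $u$ to $v$. If the opposite dart $\vec{vu}$ belongs
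to an in-tree $X$ of the frame, we start the routing process at
$u$ in the state $X$. Otherwise we start it at $u$ in the state
$A_1$. The moves along $T$ are marked with $0$. This causes no
ambiguity, because $T$ is disjoint from the other in-trees.
Hence the construction in Proposition~\ref{prop:frame} still
gives a forwarding pattern with three symbols.

Suppose that the extended process does not reach $d$. Then the
edge $e$ exists, and Lemma~\ref{lemma:count} provides $2m$
distinct failed edges $a_1,\ldots,a_m,b_1,\ldots,b_m$. Here
$a_i$ is an edge of $A_i$ and, since $W_j$ is a walk around
$B_j$, the edge $b_j$ is an edge of $B_j$. It is enough to show
that $e$ is none of them, for then $|F|\ge 2m+1=k$.

One dart of $e$ lies in $T$, so $e$ is an edge of at most one
in-tree of the frame. If it is an edge of none, we are done.
Otherwise two cases occur.

\medskip\noindent
\textbf{Case 1.} The dart $\vec{vu}$ belongs to $A_i$. We only
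have to exclude $e=a_i$. The first run along $A_i$ starts at
$u$, so $a_i$ lies on the path in $A_i$ from $u$ to $d$. This
path does not contain $e$, because $A_i$ directs $e$ towards
$u$.

\medskip\noindent
\textbf{Case 2.} The dart $\vec{vu}$ belongs to $B_j$. We only
have to exclude $e=b_j$. The routing process begins with a run
along $B_j$ from $u$, which stops at a failed edge $e'$ on the
path in $B_j$ from $u$ to $d$. The last occurrence of $e'$ in
$W_j$ comes after the last occurrence of $e$, and therefore
$b_j\ne e$.

\medskip
Thus the packet is delivered whenever $|F|\le k-1$, and
Theorem~2 is proved.
\end{proof}

\section{Concluding remarks}

By Theorem~\ref{thm:trails}, every improvement of the bound
$\lfloor k/4\rfloor$ on the number of edge-disjoint spanning
closed trails in a $k$-edge-connected graph improves Theorem~1
by the same amount. Frames alone, however, cannot prove
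Conjecture~2. In a $k$-regular graph of large order, with $k$
even, no orientation contains more than $k/2$ disjoint in-trees.
An $(m,s,1)$-frame with $m+s=k$ would thus require $k/2$
edge-disjoint spanning closed trails, that is, a decomposition
into Hamilton circuits. Meredith \cite{Meredith} constructed
$k$-regular $k$-connected graphs that have no Hamilton circuit
at all. Progress on either conjecture will therefore need a way
of counting failures that does not rely on spanning trails.

\end{document}
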